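\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\GEH{\operatorname{GEH}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Elliott-Halberstam and gaps between nonresidues]{The generalised Elliott-Halberstam conjecture implies Vinogradov's conjecture on gaps between quadratic nonresidues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d(p)$ be the length of the longest run of consecutive integers containing no quadratic nonresidue modulo a prime $p$. A conjecture of Vinogradov predicts that $d(p)=O(p^\eps)$ for each $\eps>0$. For the run starting at $1$, Tao deduced this from the Elliott-Halberstam conjecture, and it also follows from a zero-free half-plane for Dirichlet $L$-functions. For arbitrary runs, Burgess's exponent $1/4$ has not been lowered even under the generalised Riemann hypothesis. We prove that the generalised Elliott-Halberstam conjecture implies the full conjecture. More precisely, level of distribution $\vartheta$ gives cancellation for every non-principal character modulo $q$ on every interval of length $q^{1-\vartheta+\eps}$. It is enough to assume a Type II estimate of a single shape, over smooth moduli, that is uniform in the residue class. Under the same hypothesis we count primitive roots asymptotically in all such intervals, with no condition on the factorisation of $p-1$.
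\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$, write $d(p)$ for the largest number of consecutive integers none of which is a quadratic nonresidue modulo $p$. The least quadratic nonresidue $n(p)$ is at most $d(p)+1$. Burgess \cite{burgess,burgess-note} proved that
\begin{equation}\label{burg}
d(p)\ll p^{1/4}\log p.
\end{equation}
The following conjecture (see e.g.\ \cite{ks}) predicts much more.

\begin{conjecture}[Vinogradov's gap conjecture]\label{gap}
One has $d(p)\ll p^\eps$ for every fixed $\eps>0$.
\end{conjecture}

(Our asymptotic notation is explained in Section \ref{notation}.) The weaker assertion $n(p)\ll p^\eps$ is Vinogradov's least nonresidue conjecture. Ankeny \cite{ankeny} obtained $n(p)\ll\log^2p$ from the generalised Riemann hypothesis (GRH). Tao \cite[Theorem 1.3]{tao} showed that the least nonresidue conjecture is also a consequence of the Elliott-Halberstam conjecture \cite{elliott}. A recent preprint of OpenAI \cite{openai} gives the zero-free half-plane $\operatorname{Re}s>7/8$ for all Dirichlet $L$-functions, and a proof of GRH has since been announced by Alp\"oge \cite{alpoge}. Any such half-plane bounds $n(p)$ by a power of $\log p$; see \cite[Chapter 9]{montgomery}.

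These results concern intervals at the origin, and they leave Conjecture \ref{gap} open. To our knowledge \eqref{burg} is still the best bound valid for all primes, with or without GRH. The recent bound $O(p^{2/5})$ of A.~Cochrane \cite{acochrane} for Paley cliques passes the square root barrier for arbitrary sets, but for intervals it is weaker than \eqref{burg}. Konyagin and Shparlinski \cite{ks} pointed out that no standard conjecture was known to improve the exponent $1/4$. Tao \cite[Remark 1.12]{tao} raised the possibility of treating shifted intervals by distribution estimates, and noted that his argument would need a new kind of estimate, for shifted convolutions.

We show that ordinary Dirichlet convolutions suffice, and that a standard conjecture about them implies Conjecture \ref{gap}. For a finitely supported $f\colon\N\to\C$, an integer $a$ and a natural number $r$, put
$$ f[a;r]\coloneqq\sum_{n\equiv a\ (r)}f(n). $$
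When $(a,r)=1$, define the discrepancy
$$ \Delta(f;a\ (r))\coloneqq f[a;r]-\frac1{\phi(r)}\sum_{(n,r)=1}f(n). $$

\begin{conjecture}[Generalised Elliott-Halberstam conjecture]\label{geh}
For each fixed $0<\vartheta<1$ the following statement, denoted $\GEH[\vartheta]$, holds. Fix $\eps>0$, and let $x^\eps\ll M,N\ll x^{1-\eps}$ with $MN\asymp x$. Let $\alpha,\beta\colon\N\to\C$ be bounded in magnitude by $1$ and supported on $[M,2M]$ and $[N,2N]$ respectively. Suppose that $\alpha$ satisfies the Siegel-Walfisz condition
\begin{equation}\label{sw}
|\Delta(\alpha1_{(\cdot,s)=1};a\ (k))|\ll\tau(ks)^{O(1)}M\log^{-A}x
\end{equation}
for all $k,s\geq1$, all $a$ coprime to $k$ and every fixed $A$. Then for every fixed $A$,
\begin{equation}\label{geh-bound}
\sum_{r\leq x^\vartheta}\max_{(a,r)=1}|\Delta(\alpha*\beta;a\ (r))|\ll x\log^{-A}x.
\end{equation}
\end{conjecture}

This is the case of bounded coefficients in the conjecture formulated by the Polymath project \cite[\S2]{polymath}, following Bombieri, Friedlander and Iwaniec \cite{bfi}. (The sequences in \cite{polymath} are real. The complex case follows by taking real and imaginary parts, which inherit \eqref{sw}.) Motohashi \cite{motohashi} proved $\GEH[\vartheta]$ for $\vartheta<1/2$.

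Our main result is the following.

\begin{theorem}[Generalised Elliott-Halberstam bounds all gaps]\label{main}
Conjecture \ref{geh} implies Conjecture \ref{gap}.
\end{theorem}

It comes from a character sum estimate that applies at every level $\vartheta$ and to every modulus. For an integer $u$ and a natural number $H$, write
$$ S_\chi(u,H)\coloneqq\sum_{h=1}^H\chi(u+h). $$

\begin{theorem}[Cancellation in every short interval]\label{sums}
Assume $\GEH[\vartheta]$ for some fixed $0<\vartheta<1$. Then for all fixed $\eps,A>0$,
\begin{equation}\label{short}
|S_\chi(u,H)|\ll H\log^{-A}q+q^{1-\vartheta+\eps},
\end{equation}
uniformly over all moduli $q$, all non-principal characters $\chi$ modulo $q$, and all $u$ and $H$.
\end{theorem}

\begin{corollary}\label{cor}
If $\GEH[\vartheta]$ holds, then $d(p)\ll p^{1-\vartheta+\eps}$ for every fixed $\eps>0$.
\end{corollary}

\begin{proof}
Suppose that none of $u+1,\dots,u+H$ is a nonresidue. Then $H<p$, so at most one of these integers is divisible by $p$. Hence $S_\chi(u,H)\geq H-1$ for the Legendre symbol $\chi$, and the claim follows from \eqref{short}.
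\end{proof}

Taking $\vartheta$ close to $1$ gives Theorem \ref{main}. Any level $\vartheta>3/4$ would already improve the exponent in \eqref{burg}.

The proof of Theorem \ref{sums} is short, and is given in Section \ref{geh-sec}. From \cite{tao} we take the strategy of testing a distribution hypothesis on a convolution built from $\chi$, at a scale $x$ slightly larger than $q$. The argument of \cite{tao} uses the interval as one factor of the convolution, and this is what ties it to the origin. Here the interval instead indexes the terms of a progression modulo $r$. Multiplication by $r$ turns it into the progression $ru+rh$, $1\leq h\leq H$, and by periodicity this progression may be translated by any multiple of $q$. The location $u$ therefore affects only the residue class modulo $r$, over which \eqref{geh-bound} takes a maximum. Summing over the translates removes the weight introduced by the convolution.

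Since \eqref{short} saves every power of the logarithm, it can be used in a sieve.

\begin{theorem}[Primitive roots in every short interval]\label{roots}
Assume $\GEH[\vartheta]$ for some fixed $0<\vartheta<1$, and fix $\eps>0$. As the prime $p$ tends to infinity, the number of primitive roots modulo $p$ among $u+1,\dots,u+H$ is
$$ (1+o(1))\frac{\phi(p-1)}{p-1}H, $$
uniformly in $u$ and in $H\geq p^{1-\vartheta+\eps}$.
\end{theorem}

This is proved in Section \ref{root-sec}. The corresponding statements in \cite[Theorem 1.4, Remark 1.9]{tao} concern the least primitive root, and restrict the number of prime factors of $p-1$.

The proof of Theorem \ref{sums} uses a very unbalanced convolution and a prime modulus $r$. Work beyond level $1/2$, such as that of Zhang \cite{zhang}, has often favoured nearly balanced convolutions and smooth moduli. We therefore also consider the following fragment of Conjecture \ref{geh}.

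\begin{conjecture}[Uniform Type II estimate]\label{type2}
Fix $0<\vartheta<1$ and $0<\nu\leq1/2$. There is a fixed $\delta>0$ with the following property. If $M=x^{1-\nu}$ and $N=x^\nu$, and $\alpha,\beta$ are as in Conjecture \ref{geh}, then \eqref{geh-bound} holds with the sum restricted to squarefree $r$ having no prime factor above $x^\delta$.
\end{conjecture}

\begin{theorem}[One Type II estimate suffices]\label{type2-thm}
Fix $0<\vartheta<1$, and suppose that Conjecture \ref{type2} holds for this $\vartheta$ and at least one $\nu$. Then the conclusions of Theorem \ref{sums}, Corollary \ref{cor} and Theorem \ref{roots} hold.
\end{theorem}

We prove this in Section \ref{type2-sec}. With $\vartheta=\frac12+2\varpi$, the exponent in \eqref{short} is $\frac12-2\varpi$. This is the exponent obtained in \cite[Theorem 1.6]{tao} for $u=0$, so uniformity in $u$ costs nothing in the length of the interval. In Section \ref{prime-sec} we give a version whose distribution hypothesis involves only the primes, twisted by a character.

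\begin{remark}
All of these results are conditional, and their hypotheses ask for more than those of \cite{tao}. In \cite[Conjecture 1.5]{tao} the maximum over $a$ is outside the sum over $r$, and $\beta$ is the indicator function of an interval. We need the maximum inside the sum, and our $\beta$ is a character restricted to an interval. We have not been able to deduce Conjecture \ref{gap} from the original Elliott-Halberstam conjecture for the primes, nor to improve \eqref{burg} unconditionally.
\end{remark}

\subsection{Notation}\label{notation}

The modulus $q$ (or $p$, or the scale $x$) tends to infinity, and a quantity is \emph{fixed} if it does not vary with this parameter. The constants implied by $\ll$, $\asymp$ and $O(\cdot)$, and the rate of decay in $o(1)$, depend only on fixed quantities. In particular they never depend on $\chi$, $u$ or $H$. We write $f*g$ for Dirichlet convolution, $1_E$ for the indicator function of $E$, and $\tau$, $\phi$, $\mu$, $\Lambda$ for the divisor, Euler, M\"obius and von Mangoldt functions. Functions on $\N$ are extended by zero to $\Z$.

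We freely use the bounds $\tau(q)\leq q^{o(1)}$ and $\sum_{d|q}1/d\leq q/\phi(q)\ll\log\log q$. Together with M\"obius inversion, they show that if $N\geq q^\eta$ for a fixed $\eta>0$, then
\begin{equation}\label{coprime}
\#\{N<n\leq2N:(n,q)=1\}=\frac{\phi(q)}qN+O(\tau(q))\asymp\frac{\phi(q)}qN.
\end{equation}

\section{Gaps from generalised Elliott-Halberstam}\label{geh-sec}

In this section we prove Theorem \ref{sums}. We begin with a routine reduction.

\begin{lemma}\label{reduce}
If \eqref{short} holds for all fixed $\eps,A>0$ when $\chi$ is primitive and $H\leq q$, then it holds in general.
\end{lemma}

\begin{proof}
A non-principal character sums to zero over a period, so the restriction $H\leq q$ can be removed. Now let $\chi$ be induced by the primitive character $\chi^*$ of conductor $q^*>1$. Then
$$ S_\chi(u,H)=\sum_{d|q}\mu(d)\chi^*(d)\sum_{u/d<m\leq(u+H)/d}\chi^*(m). $$
If $q^*\leq q^{1-\vartheta}$, each inner sum has magnitude at most $q^*$, and the total is at most $q^{1-\vartheta+o(1)}$. Otherwise $\log q^*\asymp\log q$, and the primitive case bounds each inner sum by $O(\frac Hd\log^{-A}q+q^{1-\vartheta+\eps})$. Summing over $d$ and adjusting $A$ and $\eps$ gives the claim.
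\end{proof}

Next we check the Siegel-Walfisz condition for the sequences that we shall use.

\begin{lemma}\label{sw-lem}
Fix $0<\eta<1/2$. Let $\chi$ be primitive modulo $q$, let $M\geq q^{1/2+\eta}$, and put $\alpha\coloneqq\chi1_{(M,2M]}$. Then for all $k,s\geq1$ and all $a$ coprime to $k$,
\begin{equation}\label{sw-power}
\Big|\sum_{(m,s)=1}\alpha(m)\Big|+|\Delta(\alpha1_{(\cdot,s)=1};a\ (k))|\ll\tau(s)Mq^{-\eta/3}.
\end{equation}
In particular, \eqref{sw} holds whenever $\log x\asymp\log q$.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of modulus $k\leq q^\eta$. The character $\chi\psi$ modulo $kq$ is non-principal, because $\chi$ has conductor $q>k$. We detect the condition $(m,s)=1$ by M\"obius inversion and apply the P\'olya-Vinogradov inequality, obtaining
$$ \sum_{(m,s)=1}\alpha(m)\psi(m)\ll\tau(s)(kq)^{1/2}\log(kq)\ll\tau(s)Mq^{-\eta/3}. $$
The case $k=1$ bounds the first term of \eqref{sw-power}. For $k\leq q^\eta$, the second term is bounded by expanding the discrepancy in characters modulo $k$. For $k>q^\eta$, the discrepancy is trivially $O(1+M/\phi(k))$, which is also acceptable.
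\end{proof}

The key step compares $H$ residue classes modulo $q$ with a family of residue classes modulo $r$.

\begin{lemma}[Exchanging the moduli]\label{exchange}
Let $q,r,H$ be natural numbers, let $u$ be an integer, and let $f\colon\N\to\C$ be supported on $[1,X]$. Put
$$ \mathcal A_r\coloneqq\{a\in\Z:-rH<a\leq0,\ a\equiv ru\ (q)\}. $$
Then
$$ \Big|\sum_{h=1}^Hf[r(u+h);q]-\sum_{a\in\mathcal A_r}f[a;r]\Big|\leq\frac{2X}r\max_c\,|f|[c;q]. $$
\end{lemma}

\begin{proof}
We have $\sum_{a\in\mathcal A_r}f[a;r]=\sum_{h\in\Z}T_h$, where
$$ T_h\coloneqq\sum_{a\in\mathcal A_r}f(a+rh)=\sum_{\substack{r(h-H)<n\leq rh\\ n\equiv r(u+h)\ (q)}}f(n). $$
The range $r(h-H)<n\leq rh$ misses $[1,X]$ when $h\leq0$ or $h\geq H+X/r$. It contains $[1,X]$ when $X/r\leq h\leq H$. Hence the difference
$$ T_h-1_{[1,H]}(h)f[r(u+h);q] $$
vanishes unless $0<h<X/r$ or $H<h<H+X/r$. There are at most $2X/r$ such integers $h$. For each of them the difference is, up to sign, a sum of $f$ over part of one residue class modulo $q$.
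\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
By Lemma \ref{reduce} we may assume that $\chi$ is primitive and $H\leq q$. We may also assume that $q$ is large. Fix $0<\eta<\min(\eps,\vartheta/2)$ so small that $(1+\eta)\vartheta<1$, and set
$$ N\coloneqq q^\eta,\qquad x\coloneqq qN,\qquad R\coloneqq x^\vartheta. $$
Then $4N<R\leq q$. Define
$$ \alpha\coloneqq\chi1_{(q,2q]},\qquad\beta\coloneqq\chi1_{(N,2N]},\qquad f\coloneqq\alpha*\beta, $$
so that $f$ is supported on $[1,4x]$.

Let $N^*$ be the number of $n\in(N,2N]$ coprime to $q$. By \eqref{coprime}, $N^*\gg N/\log q$. Given such an $n$ and any integer $c$, exactly one $m\in(q,2q]$ satisfies $mn\equiv c\ (q)$, and for this $m$ we have $\alpha(m)\beta(n)=\chi(c)$. Thus
\begin{equation}\label{exact}
f[c;q]=N^*\chi(c),\qquad|f|[c;q]\leq N^*.
\end{equation}

Let $r\in(R/2,R]$ be a prime not dividing $q$. Inserting \eqref{exact} into Lemma \ref{exchange} gives
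\begin{equation}\label{identity}
N^*\chi(r)S_\chi(u,H)=\sum_{a\in\mathcal A_r}f[a;r]+O\Big(\frac{N^*x}R\Big).
\end{equation}
Every $n\in(N,2N]$ is invertible modulo $r$, so for every integer $a$ we have the trivial bound
$$ |f[a;r]|\ll N\Big(\frac qr+1\Big)\ll\frac xR. $$
The set $\mathcal A_r$ has at most $RH/q+1$ elements. Those divisible by $r$ lie in a single class modulo $rq$, and since $rH\leq rq$ there is at most one of them. Therefore
$$ \sum_{a\in\mathcal A_r}|f[a;r]|\ll\frac{RH}q\max_{(a,r)=1}|f[a;r]|+\frac xR. $$
As $|\chi(r)|=1$, dividing \eqref{identity} by $N^*$ yields the unconditional inequality
\begin{equation}\label{uncond}
|S_\chi(u,H)|\ll H\,\frac{R\log q}x\max_{(a,r)=1}|f[a;r]|+\frac xR.
\end{equation}

It remains to choose $r$. By Lemma \ref{sw-lem} with $M=q$, the hypothesis $\GEH[\vartheta]$ applies to $\alpha*\beta$. There are $\gg R/\log q$ primes in $(R/2,R]$ not dividing $q$. Using \eqref{geh-bound} with $A+2$ in place of $A$, we find one of them for which
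$$ \max_{(a,r)=1}|\Delta(f;a\ (r))|\ll\frac xR\log^{-A-1}q. $$
Moreover, \eqref{sw-power} gives
$$ \frac1{\phi(r)}\sum_{(n,r)=1}f(n)=\frac1{\phi(r)}\sum_{(m,r)=1}\alpha(m)\sum_{(n,r)=1}\beta(n)\ll\frac xRq^{-\eta/3}. $$
So the first term on the right of \eqref{uncond} is $O(H\log^{-A}q)$. The second is $q^{(1+\eta)(1-\vartheta)}\leq q^{1-\vartheta+\eps}$. This proves \eqref{short}.
\end{proof}

\begin{remark}
The proof needs only one good modulus $r$, and the same $r$ serves for all $u$ and $H$. By \eqref{uncond}, a power saving in the discrepancy for that modulus would give a power saving in place of $\log^{-A}q$ in \eqref{short}.
\end{remark}

\begin{remark}
For these particular sequences the implication can be reversed. Suppose that \eqref{short} holds, that $r\leq q^{\vartheta-2\eps}$ is coprime to $q$, and that $(a,r)=1$. For each $n$ coprime to $r$, the sum of $\alpha(m)$ over $mn\equiv a\ (r)$ equals $\chi(r)S_\chi(u',H')$ for some $u'$ and some $H'=q/r+O(1)$. It follows that $f[a;r]\ll\frac xr\log^{-A}q$. Thus the relation between the level $\vartheta$ and the exponent $1-\vartheta$ loses nothing for this choice of $f$.
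\end{remark}

\section{From character sums to primitive roots}\label{root-sec}

We now deduce Theorem \ref{roots} from \eqref{short}. The use of a sieve to detect primitive roots is classical; compare Shoup \cite{shoup}. We need the following case of the fundamental lemma \cite[\S I.4.2]{tenenbaum}.

\begin{lemma}[Fundamental lemma]\label{fund}
Let $z\geq2$, $s\geq1$ and $Z>0$, and let $P$ be a product of distinct primes not exceeding $z$. Suppose that a finite sequence of integers has $Z/d+E_d$ terms divisible by $d$, for each $d|P$. Then the number of terms coprime to $P$ is
$$ \big(1+O(s^{-s/2})\big)\frac{\phi(P)}PZ+O\Big(\sum_{d|P,\ d\leq z^s}|E_d|\Big), $$
with absolute implied constants.
\end{lemma}

Let $I$ be the set of integers in $(u,u+H]$ not divisible by $p$, and put $Z\coloneqq|I|=(1+o(1))H$. For $n\in I$, let $\operatorname{ind}(n)\in\{1,\dots,p-1\}$ be the index of $n$ with respect to some primitive root. We must count the $n\in I$ whose index is coprime to $p-1$.

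Since $H\geq p^{1-\vartheta+\eps}$, the estimate \eqref{short} with $\eps/2$ in place of $\eps$ gives $S_\chi(u,H)\ll H\log^{-A}p$ for every non-principal $\chi$ modulo $p$. Let $\chi_0$ be the principal character. By orthogonality, uniformly for $d|p-1$,
\begin{equation}\label{index}
\#\{n\in I:d|\operatorname{ind}(n)\}=\frac1d\sum_{\chi^d=\chi_0}S_\chi(u,H)=\frac Zd+O(H\log^{-A}p).
\end{equation}

Fix $s\geq1$, and take $A\coloneqq2s+2$ and $z\coloneqq\log^2p$. Let $P$ be the product of the primes up to $z$ that divide $p-1$. By Lemma \ref{fund} and \eqref{index}, the number of $n\in I$ with index coprime to $P$ is
$$ \big(1+O(s^{-s/2})\big)\frac{\phi(P)}PZ+O(H\log^{-2}p), $$
where the first implied constant is absolute.

At most $\log p$ primes $\ell>z$ divide $p-1$. By \eqref{index}, the number of $n\in I$ whose index is divisible by one of them is $O(H/\log p)$. The reciprocals of these primes sum to at most $1/\log p$, so
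$$ \frac{\phi(P)}P=(1+o(1))\frac{\phi(p-1)}{p-1}\gg\frac1{\log\log p}. $$
The number of primitive roots in $I$ is therefore
$$ \big(1+O(s^{-s/2})+o(1)\big)\frac{\phi(p-1)}{p-1}H. $$
Since $s$ may be taken arbitrarily large, Theorem \ref{roots} follows.

\section{Shifted character sums from Type II sums}\label{type2-sec}

We turn to Theorem \ref{type2-thm}. Neither factor of the convolution now covers a full period of $\chi$, so the exact formula \eqref{exact} is lost. We replace it by a variance estimate, and average over $r$ so that the classes $r(u+h)$ are well spread modulo $q$. Both steps use the following theorem of T.~Cochrane and Shi \cite{cs}.

\begin{lemma}[Fourth moment]\label{fourth}
Let $\psi_0$ be the principal character modulo $q$. Uniformly in integers $v$ and natural numbers $B$,
$$ \frac1{\phi(q)}\sum_{\substack{\psi\ (q)\\ \psi\neq\psi_0}}|S_\psi(v,B)|^4\leq q^{o(1)}B^2. $$
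\end{lemma}

We work with a general weight, since the argument will be used again in Section \ref{prime-sec}.

\begin{proposition}[Transference]\label{transfer}
Fix $0<\vartheta<1$, $\eta>0$ and a natural number $k$. Let $q^{1+\eta}\leq x\leq q^{O(1)}$, and put $R\coloneqq x^\vartheta$ and $y\coloneqq R^{1/k}$. Let $\mathcal R$ be the set of products of $k$ distinct primes in $(y/2,y]$ not dividing $q$. Let $\chi$ be a non-principal character modulo $q$, and let $w$ be a function supported on $[1,4x]$ with $0\leq w\leq q^{o(1)}$. Assume that
\begin{gather}
W\coloneqq\frac1{\phi(q)}\sum_{(n,q)=1}w(n)\gg\frac x{q\log q},\label{mean}\\
\sum_{c\in(\Z/q\Z)^\times}|w[c;q]-W|^2\leq x^2q^{-1-\eta+o(1)},\label{variance}\\
\sum_{r\in\mathcal R}\max_{(a,r)=1}|(\chi w)[a;r]|\ll x\log^{-A}q\quad\text{for every fixed }A.\label{level}
\end{gather}
Then for every fixed $A$, and all $u$ and $H$,
$$ |S_\chi(u,H)|\ll H\log^{-A}q+x^{1-\vartheta}q^{o(1)}. $$
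\end{proposition}

\begin{proof}
By periodicity we may assume that $H\leq q$. We may also assume that $H\geq x/R$, as otherwise the claim is trivial. Thus $K\coloneqq RH/q\geq1$. Every $r\in\mathcal R$ satisfies $2^{-k}R<r\leq R$, and $|\mathcal R|\gg R\log^{-k}q$ by the prime number theorem.

Put $f\coloneqq\chi w$. Then $f[c;q]=\chi(c)w[c;q]$ and $|f|[c;q]\leq xq^{-1+o(1)}$. For each $r\in\mathcal R$, Lemma \ref{exchange} therefore gives
\begin{equation}\label{split}
W|S_\chi(u,H)|\leq U_r+V_r+\frac xq\cdot\frac xRq^{o(1)},
\end{equation}
where
$$ U_r\coloneqq\sum_{\substack{1\leq h\leq H\\(u+h,q)=1}}|w[r(u+h);q]-W|,\qquad V_r\coloneqq\sum_{a\in\mathcal A_r}|f[a;r]|. $$

We first estimate the average of $U_r$. For $c\in(\Z/q\Z)^\times$, let $\rho(c)$ be the number of pairs of natural numbers $r\leq R$, $h\leq H$ with $r(u+h)\equiv c\ (q)$. By orthogonality,
$$ \sum_c\rho(c)^2=\frac1{\phi(q)}\sum_{\psi\ (q)}|S_\psi(0,\lfloor R\rfloor)|^2|S_\psi(u,H)|^2. $$
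The principal character contributes at most $R^2H^2/\phi(q)$. By Cauchy-Schwarz and Lemma \ref{fourth}, the other characters contribute at most $q^{o(1)}RH$. As $RH\geq q$, the total is at most $R^2H^2q^{-1+o(1)}$. A second application of Cauchy-Schwarz, with \eqref{variance}, gives
\begin{equation}\label{U}
\frac1{|\mathcal R|}\sum_{r\in\mathcal R}U_r\leq\frac1{|\mathcal R|}\sum_c\rho(c)|w[c;q]-W|\leq\frac xqHq^{-\eta/2+o(1)}.
\end{equation}

Next consider $V_r$. The set $\mathcal A_r$ is a progression with $O(K)$ terms, and its common difference $q$ is coprime to $r$. Each of the $k$ prime factors of $r$ therefore divides $O(K/y+1)$ of its terms. For these terms we use the trivial bound $|f[a;r]|\leq\frac xRq^{o(1)}$, and for the others we use \eqref{level}. This gives
\begin{equation}\label{V}
\begin{split}
\frac1{|\mathcal R|}\sum_{r\in\mathcal R}V_r&\ll\frac{Kx}{|\mathcal R|}\log^{-A}q+\Big(\frac Ky+1\Big)\frac xRq^{o(1)}\\
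&\ll\frac xqH\Big(\log^{k-A}q+\frac{q^{o(1)}}y\Big)+\frac xRq^{o(1)}.
\end{split}
\end{equation}

Now average \eqref{split} over $r\in\mathcal R$, insert \eqref{U} and \eqref{V}, and divide by $W$ using \eqref{mean}. Since $y\geq q^{\vartheta/k}$ and $A$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type2-thm}]
Corollary \ref{cor} and Theorem \ref{roots} were deduced from \eqref{short} alone, so it suffices to prove \eqref{short}. By Lemma \ref{reduce} we may take $\chi$ to be primitive. Let $\nu$ and $\delta$ be as in Conjecture \ref{type2}. Fix $0<\eta<\min(\eps,1)/4$ and an integer $k\geq\vartheta/\delta$, and set
$$ x\coloneqq q^{1+2\eta},\qquad M\coloneqq x^{1-\nu},\qquad N\coloneqq x^\nu,\qquad w\coloneqq1_{(M,2M]}*1_{(N,2N]}. $$
We check the hypotheses of Proposition \ref{transfer}.

The weight $w$ is supported on $[1,4x]$ and is bounded by the divisor function. By \eqref{coprime} we have $W\asymp x\phi(q)/q^2$, which gives \eqref{mean}. The left side of \eqref{variance} equals
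$$ \frac1{\phi(q)}\sum_{\psi\neq\psi_0}\Big|\sum_{M<m\leq2M}\psi(m)\Big|^2\Big|\sum_{N<n\leq2N}\psi(n)\Big|^2. $$
By Cauchy-Schwarz and Lemma \ref{fourth} this is at most $q^{o(1)}MN=x^2q^{-1-2\eta+o(1)}$, so \eqref{variance} holds.

Finally, $\chi w=\alpha*\beta$ with $\alpha\coloneqq\chi1_{(M,2M]}$ and $\beta\coloneqq\chi1_{(N,2N]}$. Since $M\geq x^{1/2}=q^{1/2+\eta}$, Lemma \ref{sw-lem} shows that $\alpha$ satisfies \eqref{sw}. It also shows that
$$ (\chi w)[a;r]=\Delta(\alpha*\beta;a\ (r))+O\Big(\frac xRq^{-\eta/3}\Big) $$
for $r\in\mathcal R$ and $(a,r)=1$. The elements of $\mathcal R$ are squarefree, are at most $x^\vartheta$, and have no prime factor above $y\leq x^\delta$. Hence Conjecture \ref{type2} gives \eqref{level}.

Proposition \ref{transfer} now yields \eqref{short}, because $x^{1-\vartheta}\leq q^{1-\vartheta+\eps/2}$.
\end{proof}

\section{A variant for the primes}\label{prime-sec}

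Taking $w$ to be the von Mangoldt function leads to a hypothesis closer to the original Elliott-Halberstam conjecture. For fixed $0<\vartheta,\kappa<1$, consider the assertion that
\begin{equation}\label{twisted}
\sum_{\substack{r\leq x^\vartheta\\(r,q)=1}}\max_{(a,r)=1}|\Delta(\chi\Lambda1_{[1,x]};a\ (r))|\ll x\log^{-A}x
\end{equation}
for every fixed $A$, uniformly over characters $\chi$ of modulus $q\leq x^\kappa$. The case $q=1$ is the Elliott-Halberstam conjecture at level $\vartheta$.

\begin{theorem}[Twisted Elliott-Halberstam bounds shifted sums]\label{primes}
Fix $1/2\leq\sigma<1$, and suppose that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\sigma$. Suppose also that \eqref{twisted} holds for some fixed $0<\vartheta<1$ and $0<\kappa<2(1-\sigma)$. Then for all fixed $\eps,A>0$, all non-principal $\chi$ modulo $q$, and all $u$ and $H$,
$$ |S_\chi(u,H)|\ll H\log^{-A}q+q^{(1-\vartheta)/\kappa+\eps}. $$
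\end{theorem}

\begin{proof}
We apply Proposition \ref{transfer} with
$$ x\coloneqq q^{1/\kappa},\qquad w\coloneqq\Lambda1_{[1,x]},\qquad k\coloneqq1,\qquad\eta\coloneqq\frac{2(1-\sigma)}\kappa-1>0. $$
We have $x\geq q^{1+\eta}$ because $\sigma\geq1/2$, and \eqref{mean} follows from the prime number theorem. The explicit formula \cite[Chapters 19--20]{davenport} and the zero-free half-plane give
\begin{equation}\label{explicit}
\sum_{n\leq x}\psi(n)\Lambda(n)\ll x^\sigma\log^2x
\end{equation}
for every non-principal $\psi$ modulo $q$. By orthogonality, the left side of \eqref{variance} is therefore at most $x^{2\sigma+o(1)}=x^2q^{-1-\eta+o(1)}$.

For a prime $r\in\mathcal R$, the powers of $r$ contribute $O(\log x)$ to \eqref{explicit}. Taking $\psi=\chi$, we see that for $(a,r)=1$,
$$ (\chi w)[a;r]=\Delta(\chi w;a\ (r))+O\Big(\frac{x^\sigma\log^2x}R\Big). $$
Thus \eqref{twisted} implies \eqref{level}, and the proposition gives the claim.
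\end{proof}

The preprint \cite{openai} supplies the value $\sigma=7/8$. Given that result, Conjecture \ref{gap} follows if \eqref{twisted} holds for one fixed $\kappa>0$, however small, and all $\vartheta<1$. No zero-free region was used in Sections \ref{geh-sec}--\ref{type2-sec}.

\end{document}
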